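\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Invariant tori and hyperbolic iwips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IA}{\mathrm{IA}_N}
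\newcommand{\FN}{F_N}
\newcommand{\XN}{\mathcal X_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bb}{\mathfrak b}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}

\begin{document}

\begin{abstract}
Let $N\ge 3$ and let $K$ be a non-abelian compact connected Lie group. We prove that a hyperbolic iwip in $\Out(\FN)$ need not act ergodically on $\Hom(\FN,K)/K$. In fact, every infinite normal subgroup of $\Out(\FN)$, and every coset of $\IA$, contains a hyperbolic iwip which preserves infinitely many disjoint non-empty open sets. This solves the free group counterpart of a problem of Goldman on pseudo-Anosov mapping classes. It follows from a more general fact: for $K$ simple, hyperbolic iwips approximate arbitrary volume-preserving diffeomorphisms in suitable charts of the character variety.
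\end{abstract}

\subjclass[2020]{Primary 20E36; Secondary 20F65, 22D40, 37C55}

\maketitle

\tableofcontents

\section{Introduction}

Mapping class groups and outer automorphism groups of free groups both act on spaces of representations into a compact connected Lie group $K$, and the two actions have been studied side by side. For the free group $\FN$ the space in question is the \emph{character variety}
\[
\XN(K)=\Hom(\FN,K)/K=K^N/K,
\]
where $K$ acts by conjugation. Haar measure gives it an $\Out(\FN)$-invariant probability measure. Goldman proved that the mapping class group of a closed orientable surface is ergodic on the $\SU(2)$-character variety \cite{Go97}, and that $\Out(\FN)$ is ergodic on $\XN(\SU(2))$ for $N\ge3$ \cite{Go07}. Gelander \cite{Ge} extended the latter result to all $K$. Finer rigidity properties of the action of the whole group are studied in \cite{CDM}.

The dynamics of a single element is much less well understood. If $\phi\in\Out(\FN)$ has a non-trivial periodic conjugacy class, then summing a character of $K$ over the orbit of that class produces a $\phi$-invariant function. The elements without such classes are called \emph{hyperbolic}, or \emph{atoroidal}. If a power of $\phi$ preserves the conjugacy class of a non-trivial proper free factor, then the action of that power fibers over a character variety of smaller rank. The elements for which this does not happen are called \emph{iwips}, or \emph{fully irreducible}. Thus the natural candidates for ergodicity are the hyperbolic iwips. For surfaces this role is played by the pseudo-Anosov classes, and Goldman \cite[Section~2]{Go06} asked for a pseudo-Anosov class of a closed surface which is not ergodic on the $\SU(2)$-character variety.

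Our main result solves the corresponding problem for free groups, in every rank $N\ge 3$ and for every non-abelian $K$. We write $\IA$ for the kernel of $\Out(\FN)\to\GL_N(\Z)$, and we call a subset of $\Out(\FN)$ \emph{admissible} if it is an infinite normal subgroup or a coset of $\IA$.

\begin{thm}\label{thm:A}
Let $N\ge3$ and let $K$ be a non-abelian compact connected Lie group. Then every admissible subset of $\Out(\FN)$ contains a hyperbolic iwip $\phi$ for which $\XN(K)$ has infinitely many pairwise disjoint non-empty $\phi$-invariant open subsets. In particular, $\phi$ is not ergodic and has no dense orbit.
\end{thm}

Thus no hypothesis on the matrix of a hyperbolic iwip in $\GL_N(\Z)$ can guarantee ergodicity. That every matrix is realized by some hyperbolic iwip is a theorem of Clay and Pettet \cite{CP}.

For $K$ simple, the open sets in Theorem~\ref{thm:A} are bounded by invariant tori of codimension one. We obtain them from the following approximation theorem. For an admissible set $\Sigma$ put $\epsilon(\Sigma)=1$ if $\Sigma$ is a normal subgroup, and $\epsilon(\Sigma)=(\det\theta)^{\dim K}$ if $\Sigma=\theta\,\IA$. Here $\det\theta=\pm1$ is the determinant of the image of $\theta$ in $\GL_N(\Z)$.

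\begin{thm}\label{thm:B}
Let $N\ge 3$, let $K$ be a compact connected simple Lie group with trivial center, and put $m=(N-1)\dim K$. Let $\Sigma\subseteq\Out(\FN)$ be admissible, and let $f$ be a smooth diffeomorphism of $\R^m$ with constant Jacobian $\epsilon(\Sigma)$. Let $B\subseteq\R^m$ be a closed ball, let $B'$ be an open ball containing $B\cup f(B)$, and let $k\ge1$ and $\delta>0$.

Then there exist a hyperbolic iwip $\phi\in\Sigma$ and a smooth chart $c:B'\to\XN(K)$, in which the invariant measure is a constant multiple of Lebesgue measure, such that $\phi(c(B))\subseteq c(B')$ and
\[
\|c^{-1}\circ\phi\circ c-f\|_{C^k(B)}<\delta .
\]
\end{thm}

Verjovsky \cite{Ve} asked, for $K=\SU(2)$, whether entropy or ergodicity can vary among automorphisms with the same abelianization. Theorem~\ref{thm:B} answers the question for topological entropy:

\begin{cor}\label{cor:entropy}
Let $N$ and $K$ be as in Theorem~\ref{thm:A}. Every admissible set contains hyperbolic iwips of arbitrarily large topological entropy on $\XN(K)$.
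\end{cor}

In the smallest case an explicit invariant function gives a whole free group of non-ergodic hyperbolic iwips:

\begin{prop}\label{prop:three}
There is a free subgroup of rank two in $\Out(F_3)$ whose non-trivial elements are all hyperbolic iwips, and which preserves a non-constant polynomial function on $\mathcal X_3(\SU(2))$.
\end{prop}

The closest earlier results concern surfaces. For $N=2$ the conjugacy class of the commutator is preserved up to inversion, and one studies the relative character varieties of the once-punctured torus. Brown \cite{Br} found elliptic fixed points there for $K=\SU(2)$, and Forni, Goldman, Lawton and Matheus \cite{FGLM} used KAM theory to prove non-ergodicity on some of these varieties for $\SU(2)$ and $\SU(3)$. Saadi \cite{Sa} constructed invariant rational functions which give a non-ergodic pseudo-Anosov class on the $\SU(2)$-character variety of the closed non-orientable surface of genus four. An automorphism of $\FN$ which comes from a surface is never hyperbolic. To our knowledge, no non-ergodic hyperbolic iwip was previously known for any $N\ge3$ and any semisimple $K$.

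Instead of computing a normal form for a given automorphism, we prescribe the dynamics and then construct the automorphism. We rescale $K^N$ at the trivial representation. High powers of commutator moves then converge to shears of $\kk^N$ by Lie polynomials, where $\kk$ is the Lie algebra of $K$. A second rescaling, at a generic point of $\kk^N$, turns these into enough polynomial shears of $\R^m$ to approximate all volume-preserving diffeomorphisms. Expansions at the trivial representation were used by Funar and March\'e \cite{FM} to prove ergodicity results. Approximation by shears is due to Anders\'en \cite{An}, and the idea of finding arbitrary dynamics by rescaling near a fixed point appears, for area-preserving maps, in the work of Gelfreich and Turaev \cite{GT}.

The automorphisms produced in this way have no reason to be hyperbolic iwips. However, any fixed element of $\IA$ converges to the identity under the rescaling. It is therefore enough to find a finite subset of $\IA$ which corrects every element of $\Out(\FN)$ to a hyperbolic iwip. Such a set, analogous to the one found by Abels, Margulis and Soifer \cite{AMS} for proximal linear maps, is constructed in Section~\ref{sect:pp}. The proof adapts the ping-pong argument with trees and currents of Kapovich and Lustig \cite{KL}.

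Our method does not decide whether some element of $\Out(\FN)$, for instance a random one, is ergodic on $\XN(K)$ for a non-abelian $K$.

\section{Character varieties, currents and invariant tori}

Throughout the paper $N\ge3$, and $A=\{a_1,\dots,a_N\}$ is a free basis of $\FN$. Convergence of smooth maps means uniform convergence of all derivatives on compact sets.

\subsection{Character varieties}
The basis $A$ identifies $\Hom(\FN,K)$ with $K^N$. We let $\Aut(\FN)$ act on the left, by $\Phi\rho=\rho\circ\Phi^{-1}$. Nielsen moves preserve Haar measure, so the image $\vol$ of Haar measure in $\XN(K)$ is $\Out(\FN)$-invariant. It is positive on non-empty open sets. Smooth charts are understood to take values in the manifold of free $K$-orbits.

A non-abelian compact connected Lie group $K$ has a simple quotient $K'$ with trivial center. The induced map $\XN(K)\to\XN(K')$ is a continuous equivariant surjection. Hence it suffices to prove Theorem~\ref{thm:A} and Corollary~\ref{cor:entropy} for $K'$.

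\subsection{Trees and currents}
Let $\cvnbar$ be the closure of unprojectivized Outer space, and let $\Curr(\FN)$ be the space of geodesic currents. Both spaces have compact projectivizations, and we use square brackets for projective classes. The group $\Out(\FN)$ acts on trees on the right and on currents on the left. A non-trivial conjugacy class $w$ has a counting current $\eta_w$, and $\theta\eta_w=\eta_{\theta(w)}$. By \cite{KL09} there is a continuous \emph{intersection form}
\[
\langle\ ,\ \rangle:\cvnbar\times\Curr(\FN)\to\R_{\ge0},
\]
homogeneous in each variable, such that $\langle T\theta,\mu\rangle=\langle T,\theta\mu\rangle$ and such that $\langle T,\eta_w\rangle$ is the translation length of $w$ in $T$.

Let $T_A$ be the Cayley tree. For a current $\mu$, a tree $T$ and $\theta\in\Out(\FN)$ put
\[
\|\mu\|=\langle T_A,\mu\rangle,\qquad
\|T\|=\max_{\|\mu\|=1}\langle T,\mu\rangle,\qquad
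\|\theta\|=\max_{\|\mu\|=1}\|\theta\mu\| .
\]
The currents of norm one form a compact set, and so do the trees of norm one. Taking $\mu=\eta_{a_1}$ shows that $\|\theta\|\ge1$.

The next statement combines results of \cite{Ma,LL,KL10,BFH}. All of its parts can be found in \cite[Section~3]{KL}.

\begin{prop}\label{prop:poles}
A hyperbolic iwip $\alpha$ fixes exactly two projective currents $[\mu^\pm]$ and two projective trees $[T^\pm]$. They have the following properties.
\begin{enumerate}
\item As $n\to\infty$, the maps $\alpha^{\pm n}$ converge to $[\mu^\pm]$ uniformly on compact sets of projective currents which avoid $[\mu^\mp]$.
\item $T^\pm\alpha^{\pm1}=\lambda^\pm T^\pm$, with $\lambda^\pm>1$.
\item For $\mu\ne0$ we have $\langle T^\pm,\mu\rangle=0$ if and only if $[\mu]=[\mu^\mp]$. We have $\langle T,\mu^\pm\rangle=0$ if and only if $[T]=[T^\mp]$.
\item The stabilizer $E(\alpha)$ of $\{[\mu^+],[\mu^-]\}$ contains $\langle\alpha\rangle$ with finite index.
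\item If $\beta$ is a hyperbolic iwip with a different pair of fixed projective currents, then $\langle\alpha,\beta\rangle$ is not virtually cyclic, and $\alpha$, $\beta$ have no fixed projective current or tree in common.
\end{enumerate}
\end{prop}

We also need \cite[Theorem~1.1, Corollary~1.2 and Proposition~6.1]{KL}:

\begin{prop}\label{prop:KL}\
\begin{enumerate}
\item If $\alpha,\beta$ are hyperbolic iwips and $\langle\alpha,\beta\rangle$ is not virtually cyclic, then for some $p,q\ge1$ the group $\langle\alpha^p,\beta^q\rangle$ is free of rank two and its non-trivial elements are hyperbolic iwips. Every subgroup of $\Out(\FN)$ which contains a hyperbolic iwip and is not virtually cyclic contains such a free group.
\item If $\phi$ is hyperbolic but not an iwip, then there are $k\ge1$, a tree $T_0\in\cvnbar$ and non-zero currents $\nu_\pm$ such that $\langle T_0,\nu_\pm\rangle=0$ and $\phi^k\nu_\pm=\kappa_\pm\nu_\pm$, where $\kappa_-<1<\kappa_+$.
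\end{enumerate}
\end{prop}

\subsection{Invariant tori and flows}
The following form of the KAM theorem is due to Herman; see \cite[Section~4]{Yo}, and also Cheng--Sun \cite{CS} and Xia \cite{Xia}. Call a smoothly embedded $n$-torus in $\T^n\times\R$ \emph{essential} if it separates the two ends.

\begin{thm}\label{thm:KAM}
Let $\omega(t)=(t,t^2,\dots,t^n)$. The map $(x,t)\mapsto(x+\omega(t),t)$ of $\mathbb A=\T^n\times[-1,1]$ has a $C^\infty$-neighborhood with the following property. Let $g:\mathbb A\to\T^n\times\R$ be a volume-preserving embedding in this neighborhood, and suppose that every essential torus in $\mathbb A$ meets its image under $g$. Then a subset of $\mathbb A$ of positive measure is filled by $g$-invariant graphs of smooth functions $\T^n\to\R$, on each of which $g$ is conjugate to a minimal translation.
\end{thm}

The relevant property of $\omega$ is that $\omega',\dots,\omega^{(n)}$ are linearly independent.

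Finally, we recall the convergence of Euler's method. The version with derivatives follows from the usual one, applied to the induced maps on jets.

\begin{lem}\label{lem:euler}
Let $Z_t$, $0\le t\le1$, be a smooth time-dependent vector field on an open subset of $\R^m$, whose flow is defined up to time one on a closed ball $B$. Let $g_{t,h}$ be smooth maps such that $h^{-1}(g_{t,h}-\id)\to Z_t$ as $h\to0^+$, uniformly in $t$. Then $g_{(n-1)h,h}\circ\dots\circ g_{h,h}\circ g_{0,h}$, where $n=\lfloor1/h\rfloor$, converges on $B$ to the time-one map of $Z_t$.
\end{lem}

\section{Ping-pong with a finite set of corrections}\label{sect:pp}

\begin{lem}\label{lem:four}
Let $H$ be an infinite normal subgroup of $\Out(\FN)$. Then $H\cap\IA$ contains four hyperbolic iwips whose eight fixed projective currents are distinct, and whose eight fixed projective trees are distinct.
\end{lem}

\begin{proof}
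Let $\alpha$ be any hyperbolic iwip. Suppose that $H\subseteq E(\alpha)$. Then $H$ contains a non-trivial power of $\alpha$. By normality, every conjugate of $\alpha$ has a non-trivial power in $\langle\alpha\rangle$. This gives $E(\alpha)=\Out(\FN)$, which is absurd.

Hence we can choose $\gamma\in H\smallsetminus E(\alpha)$. Put $\beta=\gamma\alpha\gamma^{-1}$. By Proposition~\ref{prop:poles}(5) and Proposition~\ref{prop:KL}(1), for suitable $p,q\ge 1$ the element
\[
\alpha'=\alpha^{pq}\beta^{-pq}=\alpha^{pq}\gamma\alpha^{-pq}\gamma^{-1}\in H
\]
is a hyperbolic iwip. Applying this first to the infinite normal subgroup $\IA$, we see that $\alpha$ can be chosen in $\IA$. Then $\alpha'\in H\cap\IA$. Since $E(\alpha')$ has infinite index, $\alpha'$ has four conjugates with different pairs of fixed projective currents. Proposition~\ref{prop:poles}(5) finishes the proof.
\end{proof}

\begin{prop}\label{prop:correct}
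Let $H$ be an infinite normal subgroup of $\Out(\FN)$. There is a finite set $\Psi\subseteq H\cap\IA$ such that for every $\theta\in\Out(\FN)$ some element of $\Psi\theta\Psi$ is a hyperbolic iwip.
\end{prop}

\begin{proof}
Let $\alpha_1,\dots,\alpha_4$ be given by Lemma~\ref{lem:four}. Denote their currents, trees and stretching factors by $\mu_i^\pm$, $T_i^\pm$ and $\lambda_i^\pm$, and normalize so that $\|T_i^\pm\|=1$. By Proposition~\ref{prop:poles}(3), no tree pairs to zero with two of the eight currents, and no non-zero current pairs to zero with two of the eight trees. By compactness and continuity there are a constant $b>0$ and pairwise disjoint open neighborhoods $U_i^\pm$ of the points $[\mu_i^\pm]$ with the following properties.
\begin{itemize}
\item[(a)] For every tree $T$, all but at most one of the eight sets $U_i^\pm$ consist entirely of classes $[\mu]$ with $\langle T,\mu\rangle\ge b\|T\|\,\|\mu\|$.
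\item[(b)] For every current $\mu$, all but at most one of the eight trees $T_i^\pm$ satisfy $\langle T_i^\pm,\mu\rangle\ge b\|\mu\|$.
\end{itemize}
There is also $b'>0$ such that $\langle T_i^\pm,\mu\rangle\ge b'\|\mu\|$ whenever $[\mu]\notin U_i^\mp$.

Using Proposition~\ref{prop:poles}(1), choose $n$ so large that, for all $i$ and both signs, we have $b^2b'(\lambda_i^\pm)^n\ge2$, and $\alpha_i^{\pm n}$ maps into $U_i^\pm$ both the complement of $U_i^\mp$ and the compact set
\[
C_i^\pm=\{[\mu]:\langle T_i^\pm,\mu\rangle\ge b^2\|\mu\|\}.
\]
Put $\Psi=\{\alpha_1^n,\dots,\alpha_4^n\}$.

Now let $\theta\in\Out(\FN)$. We claim that some pair $(i,j)$ satisfies
\begin{align}
\langle T_i^+,\theta\mu\rangle&\ge b^2\|\theta\|\,\|\mu\|
&&\text{for all }[\mu]\in U_j^+,\label{eq:plus}\\
\langle T_j^-,\theta^{-1}\mu\rangle&\ge b^2\|\theta^{-1}\|\,\|\mu\|
&&\text{for all }[\mu]\in U_i^-.\label{eq:minus}
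\end{align}
Choose $\mu_0$ of norm one with $\|\theta\mu_0\|=\|\theta\|$. By (b), we have $\|T_i^+\theta\|\ge\langle T_i^+,\theta\mu_0\rangle\ge b\|\theta\|$ for all but at most one $i$. For each such $i$, property (a) for the tree $T_i^+\theta$ gives \eqref{eq:plus} for all but at most one $j$. So \eqref{eq:plus} fails for at most $4+3$ of the $16$ pairs. The same holds for \eqref{eq:minus}, and the claim follows.

Put $\phi=\alpha_i^n\theta\alpha_j^n$. Let $[\mu]\notin U_j^-$, and put $\mu'=\alpha_j^n\mu$. Then $[\mu']\in U_j^+$ and
\[
\|\mu'\|\ge\langle T_j^+,\mu'\rangle=(\lambda_j^+)^n\langle T_j^+,\mu\rangle\ge b'(\lambda_j^+)^n\|\mu\| .
\]
Since $\|\theta\|\,\|\mu'\|\ge\|\theta\mu'\|$, inequality \eqref{eq:plus} shows that $[\theta\mu']\in C_i^+$. Hence $[\phi\mu]\in U_i^+$. Moreover,
\[
\|\phi\mu\|\ge\langle T_i^+,\phi\mu\rangle\ge\langle T_i^+,\theta\mu'\rangle\ge b^2\|\mu'\|\ge2\|\mu\| .
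\]
In the same way \eqref{eq:minus} shows that $[\phi^{-1}\mu]\in U_j^-$ and $\|\phi^{-1}\mu\|\ge2\|\mu\|$ whenever $[\mu]\notin U_i^+$.

As $U_i^+$ and $U_j^-$ are disjoint, both statements can be iterated. Therefore, if $\phi^k\mu=\kappa\mu$ with $k\ge1$ and $\mu\ne0$, then either $\kappa>1$ and $[\mu]\in U_i^+$, or $\kappa<1$ and $[\mu]\in U_j^-$. In particular no positive power of $\phi$ fixes a counting current, so $\phi$ is hyperbolic. If $\phi$ were not an iwip, then the tree $T_0$ of Proposition~\ref{prop:KL}(2) would pair to zero with a class in $U_i^+$ and with a class in $U_j^-$. This contradicts (a).
\end{proof}

\section{Rescaling at the trivial character}\label{sect:rescale}

\begin{conv}
In Sections~\ref{sect:rescale}--\ref{sect:main} the group $K$ is compact, connected and simple, with trivial center and Lie algebra $\kk$. We put $d=\dim\kk$ and $m=(N-1)d$. For $r>0$ we define the $K$-equivariant map
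\[
e_r:\kk^N\to K^N,\qquad e_r(Y)=(\exp rY_1,\dots,\exp rY_N).
\]
On any bounded open set it is an open embedding once $r$ is small.
\end{conv}

\begin{defn}
A polynomial map $P:\kk^N\to\kk^N$ is a \emph{first limit} of a set $\Sigma\subseteq\Out(\FN)$ if there are automorphisms $\Phi_r$, $r>0$, representing elements of $\Sigma$, with the following property. On every ball we have $\Phi_r\circ e_r=e_r\circ P_r$ for all small $r$, where the $P_r$ are smooth maps which converge to $P$ as $r\to0$.
\end{defn}

First limits are $K$-equivariant. A composition of first limits of $\Sigma$ and $\Sigma'$ is a first limit of $\Sigma\Sigma'$.

Let $\iota_i:\kk\to\kk^N$ be the inclusion of the $i$-th factor. Let $\ff_i$ be the free real Lie algebra on variables indexed by the $j\ne i$. Its elements define polynomial maps $\kk^N\to\kk$ which do not depend on $Y_i$. A \emph{Lie shear} is a map
\[
S_{i,L}(Y)=Y+\iota_iL(Y),\qquad L\in[\ff_i,\ff_i].
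\]
It has Jacobian one, and $S_{i,L}\circ S_{i,L'}=S_{i,L+L'}$.

\begin{lem}\label{lem:first}\
\begin{enumerate}
\item For $\theta\in\Out(\FN)$ the set $\{\theta\}$ has a linear first limit $M_\theta$, of determinant $(\det\theta)^d$. If $\theta\in\IA$, then $M_\theta=\id$.
\item Every Lie shear is a first limit of $\IA$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a representative $\Phi$ of $\theta$. Near the origin $G=e_1^{-1}\circ\Phi\circ e_1$ is an analytic map with $G(0)=0$. We can take $P_r(Y)=r^{-1}G(rY)$, which converges to $M_\theta=dG_0$. This is the matrix of exponent sums of the words $\Phi^{-1}(a_i)$, tensored with $\id_\kk$.

(2) We may assume that $L=tL_0$, where $t\in\R$ and $L_0$ is an iterated bracket of $j\ge2$ variables. Let $w$ be the corresponding iterated group commutator. It does not involve $a_i$. By the Campbell--Hausdorff formula,
\[
w(e_r(Y))=\exp\big(r^jL_0(Y)+O(r^{j+1})\big).
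\]
Put $n_r=\lfloor tr^{1-j}\rfloor$. Then $w^{n_r}(e_r(Y))=\exp\big(r(L(Y)+O(r))\big)$, and so
\[
\exp(rY_i)\,w^{n_r}(e_r(Y))=\exp\big(r(Y_i+L(Y)+O(r))\big).
\]
All error estimates hold with derivatives on compact sets. Hence we can take for $\Phi_r$ the automorphism which sends $a_i$ to $a_iw^{-n_r}$ and fixes the other generators.
\end{proof}

The second rescaling takes place at a suitable point of $\kk^N$. Write $\mathfrak z(\cdot)$ for centralizers in $\kk$. We call $X\in\kk^N$ \emph{good} if any two of its coordinates generate $\kk$, and if the sum $\mathfrak z(X_1)+\mathfrak z(X_2)+\mathfrak z(X_3)$ is direct.

\begin{lem}\label{lem:good}
The good tuples form a non-empty Zariski open subset of $\kk^N$.
\end{lem}

\begin{proof}
Generating $\kk$ is a Zariski open condition, and $\kk$ is generated by two elements \cite{Ku}. The second condition says that the linear map
\[
(Z_1,Z_2,Z_3)\mapsto\big(Z_1+Z_2+Z_3,\ [Z_1,X_1],\ [Z_2,X_2],\ [Z_3,X_3]\big)
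\]
is injective, so it is Zariski open as well. It suffices to satisfy it at one point of $(\kk\otimes\C)^3$. A principal $\mathfrak{sl}_2$-triple $(e,h,f)$ is such a point: its three centralizers lie in the sums of the eigenspaces of $\ad h$ with positive, zero and negative eigenvalues, respectively.
\end{proof}

\begin{conv}\label{conv:chart}
Fix a good tuple $X$. Its stabilizer in $K$ is trivial, and the tangent space to its orbit is
\[
\bb=\{([Z,X_1],\dots,[Z,X_N]):Z\in\kk\}.
\]
Choose a linear complement $V\cong\R^m$ to $\bb$, and let $\pr:\kk^N\to V$ be the projection with kernel $\bb$. By the slice theorem there is an open ball $V_0\subseteq V$ about $0$ such that $(u,y)\mapsto\Ad(u)(X+y)$ is an analytic diffeomorphism from $K\times V_0$ onto a neighborhood of the orbit. On this neighborhood let $\pi$ be the projection to $V_0$. Then $\pi(X)=0$ and $d\pi_X=\pr$. For all small $r>0$ and all $s>0$ we obtain a smooth chart
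\[
c_{r,s}:s^{-1}V_0\to\XN(K),\qquad c_{r,s}(y)=\big[e_r(X+sy)\big].
\]
We say that a statement holds \emph{eventually} if it holds for all sufficiently small $s$ and, given $s$, for all sufficiently small $r$.
\end{conv}

\begin{defn}
For $\Sigma\subseteq\Out(\FN)$ let $\LL(\Sigma)$ be the set of smooth maps $f:V\to V$ with the following property. For every closed ball $B$, every $k\ge 1$ and every $\delta>0$, there eventually exists $\phi\in\Sigma$, depending on $r$ and $s$, such that $c_{r,s}^{-1}\phi\,c_{r,s}$ is defined on $B$ and
\[
\|c_{r,s}^{-1}\phi\,c_{r,s}-f\|_{C^k(B)}<\delta .
\]
\end{defn}

\begin{lem}\label{lem:limits}\
\begin{enumerate}
\item The set $\LL(\Sigma)$ is closed, and $\LL(\Sigma)\circ\LL(\Sigma')\subseteq\LL(\Sigma\Sigma')$.
\item If $H$ is a normal subgroup of $\Out(\FN)$, then $\LL(H)$ is invariant under conjugation by every diffeomorphism in $\LL(\Out(\FN))$.
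\item For each $s>0$ let $P^s$ be a first limit of $\Sigma$. Suppose that the maps $p_s(y)=s^{-1}(P^s(X+sy)-X)$ converge to $p:V\to\kk^N$ as $s\to0$. Then $\pr\circ p\in\LL(\Sigma)$.
\item If $\Sigma$ is admissible and $\Sigma_{\rm h}$ is the set of hyperbolic iwips in $\Sigma$, then $\LL(\Sigma_{\rm h})=\LL(\Sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Finitely many statements which hold eventually also hold eventually at the same time. So (1) follows from the definition and the continuity of composition.

(2) Suppose that $c_{r,s}^{-1}\phi\,c_{r,s}$ is close to a diffeomorphism $f$ on a sufficiently large ball. By the inverse function theorem, $c_{r,s}^{-1}\phi^{-1}c_{r,s}$ is then defined and close to $f^{-1}$ on any given ball. Hence, if $\gamma\in H$ approximates $g$, then $\phi\gamma\phi^{-1}\in H$ approximates $fgf^{-1}$.

(3) Fix a closed ball $B$. For small $s$ the set $P^s(X+sB)$ lies in the domain of $\pi$. Let $\Phi_r$ and $P_r$ exhibit $P^s$ as a first limit. For small $r$ the action of $\Phi_r$ in the chart $c_{r,s}$ is given on $B$ by $y\mapsto s^{-1}\pi(P_r(X+sy))$. As $r\to0$ this converges to $s^{-1}\pi(X+sp_s(y))$. As $s\to0$ the latter converges to $\pr(p(y))$.

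(4) By Proposition~\ref{prop:correct} there is a finite set $\Psi\subseteq\IA$ such that $\Psi\Sigma\Psi\subseteq\Sigma$ and every set $\Psi\theta\Psi$ contains a hyperbolic iwip. By (3) and Lemma~\ref{lem:first}(1) we have $\id\in\LL(\{\psi\})$ for each $\psi\in\Psi$. So, eventually, if $\theta\in\Sigma$ approximates $f$, then so does every element of $\Psi\theta\Psi$.
\end{proof}

\section{Shears and their consequences}

The goal of this section is to prove the following statement.

\begin{prop}\label{prop:all}
Let $\Sigma$ be admissible. The good tuple $X$ can be chosen so that $\LL(\Sigma)$ contains every diffeomorphism of $V$ with constant Jacobian $\epsilon(\Sigma)$.
\end{prop}

A \emph{shear} of $V$ is a map $y\mapsto y+p(\ell(y))v$, where $p$ is a real polynomial in one variable, $\ell\in V^*$, $v\in V$ and $\ell(v)=0$. Let $\GG$ be the group generated by all shears. It contains $\SL(V)$ and the translations. Put $E_i=\pr(\iota_i\kk)\subseteq V$, and let $E_i^\perp\subseteq V^*$ be the annihilator of $E_i$. In the next three lemmas $X$ is an arbitrary good tuple.

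\begin{lem}\label{lem:jets}
For $v\in E_i$, $\ell\in E_i^\perp$ and $j\ge0$, the shear $y\mapsto y+\ell(y)^jv$ belongs to $\LL(\IA)$.
\end{lem}

\begin{proof}
Regard $\ell$ as a linear form on $\kk^N$ which vanishes on $\bb+\iota_i\kk$. We claim that for every $u\in\kk$ there is $L\in[\ff_i,\ff_i]$ with
\begin{equation}\label{eq:jet}
L(X+Y)=\ell(Y)^ju+O(|Y|^{j+1}).
\end{equation}
Granting this, choose $u$ with $\pr(\iota_iu)=v$, and put $P^s=S_{i,s^{1-j}L}$. Then
\[
s^{-1}(P^s(X+sy)-X)=y+s^{-j}\iota_iL(X+sy)\longrightarrow y+\ell(y)^j\iota_iu ,
\]
and the lemma follows from Lemma~\ref{lem:first}(2) and Lemma~\ref{lem:limits}(3).

For $j=0$ the claim holds because evaluation at $X$ maps $\ff_i$ onto $\kk=[\kk,\kk]$.

For $j=1$ let $\mathfrak r\subseteq\ff_i$ be the kernel of this evaluation, and put
\[
\mathcal D=\{dL_X:L\in\mathfrak r\}\subseteq\Hom(\kk^N,\kk).
\]
For $L'\in\ff_i$ and $L\in\mathfrak r$ we have $d[L',L]_X=\ad(L'(X))\circ dL_X$. Since $\kk\otimes\C$ is simple, Burnside's theorem shows that the non-empty products of elements of $\ad\kk$ span $\mathrm{End}(\kk)$. It follows that $\mathcal D=\kk\otimes W$ for a subspace $W\subseteq(\kk^N)^*$, and that every element of $\mathcal D$ is the differential of an element of $[\ff_i,\mathfrak r]$.

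Suppose that $Y\in\kk^N$ is annihilated by $W$. Then $L(X)\mapsto dL_X(Y)$, for $L\in\ff_i$, is a well-defined derivation of $\kk$. Hence it equals $\ad Z$ for some $Z\in\kk$. Taking for $L$ the free generators gives $Y_l=[Z,X_l]$ for all $l\ne i$. Thus $Y\in\bb+\iota_i\kk$, and so $\ell(Y)=0$. This proves that $\ell\in W$, which is the claim for $j=1$.

Finally, if $L$ satisfies \eqref{eq:jet} for $(j,u)$ and $L'$ satisfies it for $(1,u')$, then $[L,L']$ satisfies it for $(j+1,[u,u'])$. Brackets span $\kk$, so the claim follows by induction.
\end{proof}

\begin{lem}\label{lem:SL}
We have $\GG\subseteq\LL(\IA)$.
\end{lem}

\begin{proof}
The subspaces $E_i$ clearly span $V$. We need three more facts about them.

(i) \emph{Each $E_i$ has dimension $d$.} An element of $\iota_i\kk\cap\bb$ comes from some $Z$ which commutes with all $X_l$, $l\ne i$. These generate $\kk$, so $Z=0$.

(ii) \emph{$E_1\cap E_2\cap E_3=0$.} If $\pr(\iota_1u)\in E_2$, then $u=[Z,X_1]$ for some $Z\in\mathfrak z(X_3)$. If also $\pr(\iota_1u)\in E_3$, then $u=[Z',X_1]$ for some $Z'\in\mathfrak z(X_2)$. Then $Z-Z'\in\mathfrak z(X_1)$. As $X$ is good, we get $Z=0$ and $u=0$.

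(iii) \emph{$E_1+\dots+E_{N-1}\ne V$.} The vector $([X_N,X_1],\dots,[X_N,X_{N-1}],0)$ is a non-zero element of $\bb$. So the sum has dimension less than $(N-1)d=m$.

Let $S\subseteq\SL(V)$ be the group generated by the maps $\id+v\otimes\ell$, with $v\in E_i$, $\ell\in E_i^\perp$ and $1\le i\le N$. Being generated by one-parameter subgroups, $S$ is the connected Lie subgroup whose Lie algebra $\mathfrak s$ is generated by these $v\otimes\ell$. We show that $S=\SL(V)$.

First, $S$ is irreducible. Indeed, an $S$-invariant subspace which is not contained in $E_i$ contains $E_i$. By (ii), a non-zero invariant subspace therefore contains some $E_i$ properly. By (i) it is then contained in none of the $E_l$. So it contains all of them, and equals $V$.

By (iii) there is $\ell\ne0$ which vanishes on $E_1,\dots,E_{N-1}$. Then $E_i\otimes\ell\subseteq\mathfrak s$ for $i<N$. Since $\ell$ does not vanish on $E_N$, we have $E_1\ne E_N$. By (i) we can choose $v'\in E_1$ and $\ell'\in E_N^\perp$ with $\ell'(v')=1$. For $v\in E_N\cap\ker\ell$ we obtain
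\[
v\otimes\ell=[v\otimes\ell',\,v'\otimes\ell]\in\mathfrak s .
\]
As $\ker\ell=E_1+\dots+E_{N-1}+(E_N\cap\ker\ell)$, this shows that $\ker\ell\otimes\ell\subseteq\mathfrak s$. The set of linear forms with this property is $S$-invariant. By irreducibility it contains a basis of $V^*$. In the dual basis, $\mathfrak s$ contains all off-diagonal elementary matrices. Hence $S=\SL(V)$.

The group $\SL(V)$ acts transitively on the pairs $(v,\ell)$ with $v\ne0$, $\ell\ne0$ and $\ell(v)=0$, because $m\ge3$. So the shears of Lemma~\ref{lem:jets} generate $\GG$. They form a set which is closed under inversion, and Lemma~\ref{lem:limits}(1) finishes the proof.
\end{proof}

The next lemma is the real form of Anders\'en's theorem \cite{An}. We include the standard argument.

\begin{lem}\label{lem:dense}
Every diffeomorphism $f$ of $V$ with Jacobian one lies in the closure of $\GG$.
\end{lem}

\begin{proof}
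After composing with an affine map we may assume that $f(0)=0$ and $df_0=\id$. Then $f_t(y)=t^{-1}f(ty)$ is a smooth isotopy from $\id$ to $f$. It is generated by a divergence-free vector field $Z_t$. Fix a basis $v_1,\dots,v_m$ of $V$. By the Poincar\'e lemma,
\[
Z_t=\sum_{i<j}\big((\partial_jh_{ij})v_i-(\partial_ih_{ij})v_j\big)
\]
for smooth functions $h_{ij}(t,y)$. Approximate these functions by polynomials in $(t,y)$, with many derivatives on a large compact set. This changes the time-one map on a given ball as little as we wish.

Every polynomial in $(t,y)$ is a sum of terms $a(t)\ell(y)^n$ with $\ell\in V^*$. Such a term in $h_{ij}$, with $n\ge1$, contributes the vector field
\[
n\,a(t)\,\ell(y)^{n-1}v,\qquad v=\ell(v_j)v_i-\ell(v_i)v_j\in\ker\ell .
\]
For fixed $t$, the flow of this field consists of shears. Let $g_{t,h}\in\GG$ be the composition of the time-$h$ maps of these finitely many fields, and apply Lemma~\ref{lem:euler}.
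\end{proof}

To pass from $\IA$ to an arbitrary infinite normal subgroup we only need one translation.

\begin{lem}\label{lem:translation}
Let $\alpha\in\IA$ be hyperbolic. For a suitable good tuple $X$, the set $\LL(\langle\alpha\rangle)$ contains a non-trivial translation.
\end{lem}

\begin{proof}
Start with any good tuple $X$. Let $\Phi$ represent $\alpha$, and let $G$ be as in the proof of Lemma~\ref{lem:first}(1). In the chart $c_{r,1}$ the action of $\alpha$ is given by
\[
g(r,y)=\pi\big(r^{-1}G(r(X+y))\big).
\]
This map is analytic in a neighborhood of $(r,y)=(0,0)$, and $g(0,y)=y$.

Suppose that $g(r,y)=y$ identically. Then $\alpha$ acts trivially on a non-empty open subset of $\XN(K)$. By analyticity, $\tr\Ad\rho(\Phi(w))=\tr\Ad\rho(w)$ for all $w\in\FN$ and all $\rho\in K^N$. The same then holds for all representations $\rho$ into the complexification $K_\C$. Take for $\rho$ a Schottky representation into $\SL_2(\R)$, followed by the principal homomorphism $\SL_2(\C)\to K_\C$. Then $\tr\Ad\rho(w)$ tends to infinity with the cyclically reduced length of $w$. So the elements $\Phi^n(a_1)$ lie in finitely many conjugacy classes, contrary to the hyperbolicity of $\alpha$.

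Therefore $g(r,y)=y+r^jZ(y)+O(r^{j+1})$ for some $j\ge1$ and some analytic vector field $Z\not\equiv0$. Choose a small $y_0\in V_0$ such that $Z(y_0)\ne0$ and $X+y_0$ is good. Replace $X$ by $X+y_0$, keeping $V$. This only translates the chart $c_{r,1}$, so we may assume that $Z(0)\ne0$.

In the chart $c_{r,s}$ the element $\alpha$ acts by
\[
y\mapsto y+h\big(Z(sy)+O(r)\big),\qquad h=r^j/s .
\]
Fix a closed ball and a small $s$. By Lemma~\ref{lem:euler}, as $r\to0$ the action of $\alpha^{\lfloor1/h\rfloor}$ converges on this ball to the time-one map of the field $y\mapsto Z(sy)$. As $s\to0$, this map converges to the translation by $Z(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Suppose first that $\Sigma$ is an infinite normal subgroup. By Lemmas~\ref{lem:four} and~\ref{lem:translation} we can choose $X$ so that $\LL(\Sigma)$ contains a non-trivial translation. By Lemma~\ref{lem:SL} and Lemma~\ref{lem:limits}(2), the set $\LL(\Sigma)$ is invariant under conjugation by $\GG$. So it contains the translation $\tau_u$ by every vector $u\ne0$.

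Consider a shear $y\mapsto y+p(\ell(y))v$, where we may assume that $\ell\ne0$. Choose $u$ with $\ell(u)=1$, and a polynomial $q$ with $q(t+1)-q(t)=p(t)$. Put $g(y)=y+q(\ell(y))v$. Then
\[
\tau_{-u}\circ(g\tau_ug^{-1})(y)=y+p(\ell(y))v .
\]
Hence $\GG\subseteq\LL(\Sigma)$, and Lemma~\ref{lem:dense} gives the result.

Now let $\Sigma=\theta\,\IA$. By Lemma~\ref{lem:good} we can choose $X$ so that both $X$ and $M_\theta X$ are good. For a good tuple $Y$, consider the tuples $W\in\kk^N$ such that, for each $i$, the elements
\[
W_1,\dots,W_{i-1},Y_{i+1},\dots,Y_N
\]
generate $\kk$. They form a Zariski open set, which contains $Y$. For such a $W$ we can replace $Y_1$ by $W_1$, then $Y_2$ by $W_2$, and so on, each time by a Lie shear. Choose $W$ in this set for both $Y=X$ and $Y=M_\theta X$. We obtain a composition $P$ of Lie shears with $P(M_\theta X)=X$.

The map $Q=P\circ M_\theta$ is a first limit of $\Sigma$. It fixes $X$ and has Jacobian $\epsilon(\Sigma)$. By equivariance $dQ_X$ is the identity on $\bb$. So the linear map $\overline Q=\pr\circ dQ_X|_V$ has determinant $\epsilon(\Sigma)$. By Lemma~\ref{lem:limits}(3) we have $\overline Q\in\LL(\Sigma)$. If $f$ has Jacobian $\epsilon(\Sigma)$, then $f\circ\overline Q^{-1}\in\LL(\IA)$ by Lemmas~\ref{lem:SL} and~\ref{lem:dense}. Hence $f\in\LL(\Sigma)$.
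\end{proof}

\section{Every admissible set contains a non-ergodic hyperbolic iwip}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Identify $V$ with $\R^m$. By Proposition~\ref{prop:all} and Lemma~\ref{lem:limits}(4), the map $f$ is approximated by hyperbolic iwips of $\Sigma$ in the charts $c_{r,s}$. It remains to normalize the measure.

In the coordinates $K\times V_0$ of Convention~\ref{conv:chart}, the pull-back of Haar measure by $e_r$ is $K$-invariant. Integrating over $K$, we see that in the chart $c_{r,1}$ the measure $\vol$ has density $r^{Nd}J(r,y)$, where $J$ is smooth and positive up to $r=0$. Put
\[
\sigma_{r,s}(y)=\Big(\int_0^{y_1}\frac{J\big(r,s(t,y_2,\dots,y_m)\big)}{J(r,0)}\,dt,\ y_2,\dots,y_m\Big).
\]
These maps converge to the identity as $r,s\to0$. In the chart $c=c_{r,s}\circ\sigma_{r,s}^{-1}$, which is eventually defined on $B'$, the measure $\vol$ has constant density. So $c$ has all the required properties.
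\end{proof}

The following consequence treats the two signs of $\epsilon(\Sigma)$ at once.

\begin{lem}\label{lem:model}
Let $\Sigma$ be admissible, and let $f_0$ be a volume-preserving diffeomorphism of $\R^m$ supported in the interior of a closed ball $B_0$. Put $q=1$ if $\epsilon(\Sigma)=1$, and $q=2$ otherwise. Then there are a hyperbolic iwip $\phi\in\Sigma$ and a chart $c$ such that $g=c^{-1}\phi^qc$ is a volume-preserving embedding of $B_0$, as $C^\infty$-close to $f_0$ as we wish. If $q=2$, we can arrange that $\phi(c(B_0))$ is disjoint from $c(B_0)$.
\end{lem}

\begin{proof}
If $q=1$, apply Theorem~\ref{thm:B} to $f_0$. If $q=2$, let $R$ be the reflection in a hyperplane disjoint from $B_0$, and put $f=R\circ f_0$. Then $f(B_0)\cap B_0=\emptyset$, and $f^2=f_0$ on $B_0$. Apply Theorem~\ref{thm:B} to $f$ and to a ball whose interior contains $B_0\cup R(B_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
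Put $n=m-1$, and embed $\T^n$ as a hypersurface in $\R^m$. In a tubular neighborhood, Lebesgue measure has the form $a(x,u)\,dx\,du$. Replace $u$ by a suitable constant multiple $t$ of $\int_0^ua(x,u')\,du'$. We obtain an embedded shell $\T^n\times[-2,2]$ on which Lebesgue measure is a constant multiple of $dx\,dt$. The complement of the shell has one bounded component $I$ and one unbounded component.

Let $\chi$ be a smooth function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. With $\omega$ as in Theorem~\ref{thm:KAM}, define
\[
f_0(x,t)=(x+\chi(t)\omega(t),t)
\]
on the shell, and $f_0=\id$ elsewhere. Let $B_0$ be a closed ball containing the shell in its interior. Take $\phi$, $q$, $c$ and $g$ from Lemma~\ref{lem:model}. We choose $g$ so close to $f_0$ that it maps $\mathbb A=\T^n\times[-1,1]$ into the shell, that $g|_{\mathbb A}$ lies in the neighborhood of Theorem~\ref{thm:KAM}, and that $g(I)$ meets $I$.

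We check the intersection property. For a closed connected hypersurface $\mathcal T\subseteq\R^m$, let $D(\mathcal T)$ be the bounded component of its complement. Let $\mathcal T\subseteq\mathbb A$ be an essential torus. Then $I\subseteq D(\mathcal T)\subseteq B_0$. Since $g$ is an embedding of $B_0$, we have
\begin{equation}\label{eq:inside}
g(D(\mathcal T))=D(g(\mathcal T)).
\end{equation}
Thus $D(\mathcal T)$ and $D(g(\mathcal T))$ intersect and have the same volume. If their boundaries were disjoint, then by the Jordan--Brouwer theorem one of them would contain the closure of the other, and would have strictly larger volume. So $g(\mathcal T)$ meets $\mathcal T$.

Theorem~\ref{thm:KAM} now provides infinitely many $g$-invariant graphs in $\mathbb A$. They are minimal sets, so they are pairwise disjoint, and hence totally ordered. Choose a strictly monotone sequence $\mathcal T_1,\mathcal T_2,\dots$ of them. By \eqref{eq:inside} each $D(\mathcal T_j)$ is $g$-invariant. So is the open region $W_j$ between $\mathcal T_j$ and $\mathcal T_{j+1}$.

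If $q=1$, the sets $c(W_j)$ are pairwise disjoint, non-empty, open and $\phi$-invariant. If $q=2$, the same is true of the sets $c(W_j)\cup\phi(c(W_j))$. Each of these sets has positive measure, so $\phi$ is not ergodic. No orbit meets two of them, so no orbit is dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Let $h>0$. Take a compactly supported volume-preserving diffeomorphism of $\R^m$ with a hyperbolic horseshoe. Let $f_0$ be a power of it whose entropy on the horseshoe exceeds $2h$. The horseshoe persists, up to topological conjugacy, under $C^1$-small perturbations. So Lemma~\ref{lem:model} gives a hyperbolic iwip $\phi$ in the admissible set such that $\phi^q$ has entropy greater than $2h$. Since $q\le2$, the entropy of $\phi$ is greater than $h$.
\end{proof}

\section{A non-ergodic free subgroup in rank three}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
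View $\SU(2)$ as the group of unit quaternions. The polynomial
\[
\Delta(g_1,g_2,g_3)=\det(\Imag g_1,\Imag g_2,\Imag g_3)
\]
is non-constant and invariant under conjugation. If $g\ne\pm1$ is a unit quaternion, then the linear map $x\mapsto gxg$ preserves the plane spanned by $1$ and $\Imag g$, and fixes its orthogonal complement pointwise. So $\Imag(gxg)-\Imag x$ is a real multiple of $\Imag g$. This also holds for $g=\pm1$. Hence $\Delta$ is invariant under each automorphism which sends $a_i$ to $a_ja_ia_j$, for some $j\ne i$, and fixes the other two generators. These are the elementary palindromic automorphisms of Collins \cite{Co}. Let $\Pi\subseteq\Out(F_3)$ be the subgroup which they generate.

The image of $\Pi$ in $\GL_3(\Z)$ is generated by the elementary matrices $u_{ij}$ with entry $2$ in position $(i,j)$. It is not virtually cyclic, and it contains
\[
M=u_{12}u_{23}u_{31}=\begin{pmatrix}9&2&4\\4&1&2\\2&0&1\end{pmatrix}.
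\]
The characteristic polynomial $t^3-11t^2+3t-1$ of $M$ has one real root, which is greater than $1$, and two non-real roots of modulus less than $1$. So no positive power of $M$ has $\pm1$ as an eigenvalue. For a unimodular matrix of size three, this means that no positive power preserves a non-zero proper rational subspace. Therefore any $\phi\in\Pi$ with matrix $M$ is an iwip.

By \cite[Theorem~4.1]{BH}, an iwip which is not hyperbolic is induced by a homeomorphism of a compact surface with one boundary component. In rank three this surface is non-orientable. Its boundary is then non-zero in rational homology, and gives an eigenvalue $\pm1$. Hence $\phi$ is hyperbolic. Proposition~\ref{prop:KL}(1) now provides the required free subgroup of $\Pi$.
\end{proof}

\end{document}
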